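\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Sharp mass thresholds for the visibility of the central singularity
in spherical gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give criteria for the central singularity of spherical collapse
to be covered or locally naked, in terms of the ratio $2M/R$ on its past light
cone or on the comoving slice through it. The matter is infalling and of
Type~I, with arbitrary tangential pressure. If $k\rho\le p_r\le\rho$, the
singularity is covered whenever $2M/R\ge 2/(3+k)$, and this constant cannot be
lowered. If $p_r/\rho$ and the energy function $f$ have limits at the
singularity, a single explicit number separates the covered from the naked
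cases, provided no other singularity intervenes. One-sided bounds on
$p_r/\rho$ and $f$ give the corresponding half of this statement. In
particular, the critical value $0.1809\ldots$ known for marginally bound dust
is a covering threshold for all matter with $0\le p_r\le\rho$ and $f\ge0$.
\end{abstract}

\section{Introduction}

The first singularity of a collapsing spherical star may be covered or naked,
and one would like to tell which without solving the Einstein equations.
Singh \cite{singh} proposed to decide this from the function $F=2M$, where $M$
is the mass inside the area radius $R$. In his classification the singularity
is naked if $F/R\to0$ and covered if $F/R\to\infty$. When the limit is finite,
the dividing value is unity.

That limit is taken along an outgoing light ray traced back into the
singularity, and the existence of such a ray is the very point in question.
Later general criteria \cite{dj,ggmp,hgm,ft} likewise need the solution in the
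region which the ray would cross. Here we evaluate $F/R$ on a curve which
precedes that region: either the past light cone of the singularity, or the
comoving slice on which it appears. The dividing value is then smaller than
unity, and we determine it.

A static example shows why it should be smaller. Consider a static sphere with
$F=\mu R$, where $\mu<1$ is constant, and with radial pressure $p_r=k\rho$.
Radial light rays obey
\begin{equation}\label{static}
\left|\frac{dR}{dt}\right|\propto R^{\,g},\qquad
g=\frac{1+k}{2}\,\frac{\mu}{1-\mu}.
\end{equation}
No sphere is trapped. Yet light can leave the centre in a finite time only if
$g<1$, that is, only if $\mu<2/(3+k)$. Our first theorem shows that this
number governs time-dependent collapse as well, because infall can only
increase the mass inside a given radius.

Our second theorem takes the speed of infall into account. Faster infall raises
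$F/R$, a larger $F/R$ delays outgoing light, and the delay allows more matter
to fall in. Each effect reinforces the next, and this leads to a comparison
principle between the general solution and one ordinary differential equation.
The resulting thresholds require no self-similarity, no Taylor expansion of the
data and no equation of state. As in \cite{singh}, only local nakedness is
considered.

\section{Thresholds for covered and naked singularities}

\subsection{Setting}

We use the notation of \cite{singh}, with $8\pi G=c=1$. In comoving coordinates
\[
ds^2=e^\sigma dt^2-e^\omega dr^2-R^2d\Omega^2,\qquad
T^i_k={\rm diag}(\rho,-p_r,-p_T,-p_T).
\]
With $1+f=e^{-\omega}R'^2$, the Einstein equations give
\begin{gather}
F'=\rho R^2R',\qquad \dot F=-p_rR^2\dot R,\qquad
e^{-\sigma}\dot R^2=\frac FR+f,\label{ein}\\
\dot f=(1+f)\frac{\sigma'\dot R}{R'},\qquad
(\rho+p_r)\sigma'=-2p_r'+\frac{4R'}{R}(p_T-p_r).\label{acc}
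\end{gather}
We write
\[
\mu=\frac FR,\qquad w=\frac{p_r}{\rho},\qquad
V=-\frac{e^{-\sigma/2}\dot R}{\sqrt{1+f}},
\]
so that
\begin{equation}\label{speed}
1-\mu=(1+f)(1-V^2).
\end{equation}
A point is \emph{untrapped} if $\mu<1$. At such a point $V$ is the inward speed
of the matter relative to an observer at fixed $R$.

Introduce null coordinates increasing to the future,
$ds^2=e^\psi du\,dv-R^2d\Omega^2$, with $u$ constant on outgoing rays. Let the
central singularity be the point $O=(0,0)$ of the Penrose diagram. Let $\Sigma$
be one of the following curves ending at $O$:
\begin{itemize}
\item[(C)] the past light cone $v=0$;
\item[(S)] a spacelike slice orthogonal to the flow, such as the comoving slice
$t=t_s(0)$ of \cite{singh}.
\end{itemize}
Write $\Sigma$ as $v=v_\Sigma(u)$ for $u_1\le u<0$, and put
\[
\mathcal T=\{u_1\le u<0,\ v_\Sigma(u)\le v\le v_1\}.
\]
Here $v_1>0$ is small in case (C), and $v_1=v_\Sigma(u_1)$ in case (S). The
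past boundary of $\mathcal T$ consists of $\Sigma$ and the edge $u=u_1$, which
is a single point in case (S).

Let $W$ be the part of $\mathcal T$ which belongs to the spacetime. It is
relatively open, contains the past boundary, and contains the causal past in
$\mathcal T$ of each of its points. We may always shrink $\mathcal T$ towards
$O$. Limits ``at $O$'' are taken within $W$.

Throughout we assume:
\begin{itemize}
\item[(i)] In $W$ the solution is smooth, $\rho>0$, $-1<w\le1$, $R'>0$ and
$\dot R\le0$. On $\Sigma$ we have $F>0$, and $R\to0$ towards $O$.
\end{itemize}
The conditions on $\rho$ and $w$ follow from the dominant energy condition when
$\rho+p_r\neq0$. To prove nakedness we must also exclude an earlier breakdown,
such as a shell crossing. For this purpose only, we use the usual extension
principle (cf.\ \cite{daf}):
\begin{itemize}
\item[(ii)] Suppose the causal past of $p$ in $\mathcal T$, with $p$ removed,
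lies in $W$, and $\liminf R>0$ and $\limsup\mu<1$ as $p$ is approached in that
set. Then $p\in W$.
\end{itemize}

We call $O$ \emph{naked} if there are arbitrarily small $v>0$ such that the
ingoing ray with this $v$ stays in $W$ for all $u<0$ and satisfies
\begin{equation}\label{naked}
\lim_{u\to0}R>0,\qquad \limsup_{u\to0}\mu<1 .
\end{equation}
Otherwise $O$ is \emph{covered}. Thus $O$ is naked when an untrapped outgoing
cone of positive radius, the Cauchy horizon $u=0$, issues from it. If the
spacetime continues smoothly across $u=0$, this cone is generated by light rays
leaving $O$ with positive expansion, as in \cite{singh}.

\subsection{Three identities}

Let $e_0=e^{-\sigma/2}\partial_t$, $e_1=e^{-\omega/2}\partial_r$ and
$\Gamma=\sqrt{1+f}$. From (\ref{ein}),
\begin{equation}\label{nullder}
(e_0\pm e_1)R=\pm\Gamma(1\mp V),\qquad
(e_0\pm e_1)F=\pm\Gamma R^2\rho\,(1\pm wV).
\end{equation}
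The vectors $\partial_v$ and $\partial_u$ are positive multiples of $e_0+e_1$
and $e_0-e_1$. Hence $R_u<0$ everywhere, and at untrapped points $R_v>0$ and
$F_u<0<F_v$. We also have $1-\mu=-4e^{-\psi}R_uR_v$ and the Raychaudhuri
equations
\begin{equation}\label{ray}
\partial_v(e^{-\psi}R_v)=-\tfrac12Re^{-\psi}T_{vv},\qquad
\partial_u(e^{-\psi}R_u)=-\tfrac12Re^{-\psi}T_{uu},
\end{equation}
where $T(e_0\pm e_1,e_0\pm e_1)=\rho+p_r>0$.

By (\ref{ray}), once $R_v\le0$ on an outgoing ray it remains so. If points of
$\Sigma$ with $F\ge R$ accumulate at $O$, then $R$ tends to zero uniformly on
the outgoing rays through them, and $O$ is covered. This disposes of the case
$F/R\to\infty$. \emph{From now on $\Sigma$ is untrapped.}

Define
\[
\alpha(w,V)=\frac12\Bigl(1+\frac{w+V}{1+wV}\Bigr),\qquad
\beta(w,V)=1-\frac{(1-V)(1-wV)}{(1+V)(1+wV)} .
\]
For $|V|<1$ the function $\alpha$ lies in $(0,1]$. For $0\le V<1$ the function
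$\beta$ lies in $[0,1)$ and vanishes only at $V=0$. On these ranges both are
non-decreasing in each argument. For $\beta$ this follows from
$-\log(1-\beta)=2\,{\rm artanh}\,V+2\,{\rm artanh}(wV)$ and $|w|\le1$.

Substituting (\ref{speed}) and (\ref{nullder}) in (\ref{ray}) gives, at
untrapped points,
\begin{align}
\partial_v\log\frac{-R_u}{1-\mu}&=\alpha(w,V)\,\frac{F_v}{R-F},\label{out}\\
\partial_u\log\frac{R_v}{1-\mu}&=\alpha(w,-V)\,\frac{F_u}{R-F}.\label{in}
\end{align}
Along a curve of constant $F$, equation (\ref{nullder}) gives
\begin{equation}\label{level}
\Bigl(\frac{\partial R}{\partial u}\Bigr)_F=R_u-R_v\frac{F_u}{F_v}
=\beta(w,V)\,R_u .
\end{equation}

Two facts about an untrapped point $p\in W$ will be used repeatedly. First, the
outgoing ray from $\Sigma$ to $p$ is untrapped, and $R$ and $F$ increase along
it. Second, the level curve of $F$ through $p$ is timelike, and by
(\ref{level}) $\mu$ does not increase along it towards the past. It therefore
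stays untrapped until it reaches the past boundary of $\mathcal T$.

The values $R_\Sigma(u)$ and $F_\Sigma(u)$ on $\Sigma$ decrease strictly with
$u$. We relabel the outgoing rays by $\tau=-\log R_\Sigma(u)$, which leaves
(\ref{out})--(\ref{level}) unchanged in form, and put
$h=-(\partial R/\partial\tau)_v$. On $\Sigma$,
\begin{equation}\label{chi}
h=\chi R_\Sigma,\qquad \chi=1\ \text{ in case (C)},\qquad
\chi=\frac{1+V}{2}\ \text{ in case (S)}.
\end{equation}
The second value follows from (\ref{nullder}) on writing the tangent of
$\Sigma$ as $e_1=\frac12(e_0+e_1)-\frac12(e_0-e_1)$.

\subsection{A threshold which depends only on the radial pressure}

Let $R_1=R_\Sigma(u_1)$, and let $\mu_\Sigma(x)$ be the value of $F/R$ at the
point of $\Sigma$ with radius $x$.

\begin{theorem}\label{one}
Let $-1<k\le1$ and $\kappa=(1+k)/2$.

{\rm(a)} If $p_r\ge k\rho$ in $W$ and
\begin{equation}\label{test}
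\int_0^{R_1}\exp\Bigl(\kappa\int_x^{R_1}
\frac{\mu_\Sigma(y)}{1-\mu_\Sigma(y)}\frac{dy}{y}\Bigr)dx=\infty ,
\end{equation}
then $O$ is covered. Condition (\ref{test}) holds in particular if
$F/R\ge2/(3+k)$ on $\Sigma$.

{\rm(b)} If $p_r\le k\rho$ in $W$, $\sup_WF/R<2/(3+k)$, and {\rm(ii)} holds,
then $O$ is naked.
\end{theorem}

\begin{proof}
We use the identity
\begin{equation}\label{dF}
\frac{dF}{R-F}=\frac{\mu}{1-\mu}\frac{dR}{R}-d\log(1-\mu).
\end{equation}

(a) Let $p$ be untrapped with $R(p)\le R_1$. Its level curve, traced backwards,
either meets $\Sigma$ at a radius at least $R(p)$, or meets the edge, where
$F\ge F_\Sigma(u_1)$. In both cases
\[
\mu(p)\ge\mu_\Sigma(R(p)).
\]

Suppose $O$ is naked. Then on some ingoing ray $R\ge R_0$ and $1-\mu\ge\delta$
for all large $\tau$, where $0<R_0\le R_1$ and $\delta>0$. Integrate
(\ref{out}) along an outgoing ray from $\Sigma$ to this ingoing ray. Using
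$\alpha(w,V)\ge\alpha(k,0)=\kappa$, (\ref{dF}) and $\chi\ge\frac12$, we obtain
on the ingoing ray
\[
h\ \ge\ \tfrac12\,\delta^{1-\kappa}R_\Sigma
\exp\Bigl(\kappa\int_{R_\Sigma}^{R_0}
\frac{\mu_\Sigma(y)}{1-\mu_\Sigma(y)}\frac{dy}{y}\Bigr).
\]
Since $R_\Sigma\,d\tau=-dR_\Sigma$, condition (\ref{test}) gives
$\int^\infty h\,d\tau=\infty$. But this integral is the total decrease of $R$
along the ingoing ray, which is finite. Hence $O$ is covered.

If $\mu_\Sigma\ge2/(3+k)$, then $\kappa\mu_\Sigma/(1-\mu_\Sigma)\ge1$, and the
integrand of (\ref{test}) is at least $R_1/x$.

(b) Let $\mu_1=\sup_W\mu$ and $g=\kappa\mu_1/(1-\mu_1)<1$. All of $W$ is
untrapped, so $F>0$ and $R(u,v)\ge R_\Sigma(u)$. If some point of $\mathcal T$
were not in $W$, we could minimize $u+v$ over the compact set of such points in
its causal past. The minimizing point would contradict (ii). Thus
$W=\mathcal T$.

Let $q(v)$ be the point where the ingoing ray $v$ meets the past boundary.
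Along this ray $F$ and $R$ decrease, and $\alpha(w,-V)\le\kappa$. By (\ref{in})
and (\ref{dF}),
\[
\Bigl[\log\frac{R_v}{1-\mu}\Bigr]_{q(v)}^{(u,v)}
\ \ge\ g\log\frac{R(u,v)}{R(q(v))}+\kappa\log(1-\mu_1).
\]
Therefore $R^{-g}R_v\ge c(v)$, where
$c(v)=(1-\mu_1)^2(R^{-g}R_v)(q(v))$ is positive and continuous for $v>0$.
Fix $v>0$. For $u$ near $0$ we have $v_\Sigma(u)<v/2$, so
\[
R(u,v)^{1-g}\ \ge\ (1-g)\int_{v/2}^vc(v')\,dv'>0 .
\]
This bound is independent of $u$, which proves (\ref{naked}).
\end{proof}

\subsection{The threshold for a given energy of infall}

Fix $-1<k\le1$ and $f_0>-1$, and let $\mu_-=\max(0,-f_0)$. For $\mu_-<\mu<1$
define
\[
\bar V=\sqrt{\frac{\mu+f_0}{1+f_0}},\qquad
\gamma(\mu)=\alpha(k,\bar V)\frac{\mu}{1-\mu},\qquad
A(\mu)=\beta(k,\bar V)\,\mu^2(1-\mu).
\]
By (\ref{speed}), $\bar V(\mu)$ is the speed of matter with $f=f_0$. The
function $\gamma$ increases strictly to infinity. Let $\mu_c$ be the root of
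$\gamma=1$, or $\mu_c=\mu_-$ if there is none.

Given $\mu_0\in(\mu_-,1)$, put $\chi_0=1$ in case (C) and
$\chi_0=\frac12(1+\bar V(\mu_0))$ in case (S), and define
\begin{equation}\label{Y}
Z_0=\frac{\chi_0}{\mu_0(1-\mu_0)},\qquad
Y(\mu)=Z_0-\int_{\mu_0}^{\mu}\frac{1-\gamma}{A}\,d\mu,\qquad
\Delta(\mu_0)=\min_{\mu_0\le\mu<1}Y(\mu).
\end{equation}

To evaluate $Y$, note that $d\mu=2(1+f_0)\bar Vd\bar V$ gives
\[
\frac{d\mu}{A}=\frac{(1+k\bar V)\,d\bar V}{(1+k)\mu^2(1-\bar V)},\qquad
\frac{\gamma\,d\mu}{A}=\frac{d\bar V}{2(1+f_0)\mu(1-\bar V)^2}.
\]
Comparing with the differential of
\[
B(\mu)=\frac{1+\bar V}{2\mu(1-\mu)}=\frac{1}{2(1+f_0)\mu(1-\bar V)}
\]
we find
\begin{equation}\label{YB}
Y(\mu)=Z_0-B(\mu_0)+B(\mu)
-\frac1{1+k}\int_{\bar V(\mu_0)}^{\bar V(\mu)}
\frac{dx}{\bigl((1+f_0)x^2-f_0\bigr)^2}.
\end{equation}

For $\mu_0\ge\mu_c$ we have $\Delta=Z_0>0$. For $\mu_0<\mu_c$ we have
$\Delta=Y(\mu_c)$, and this increases strictly with $\mu_0$. In case (S) that
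is clear from (\ref{YB}), since $Z_0=B(\mu_0)$. In case (C),
\[
\mu_0^2(1-\mu_0)^2\,\Delta'(\mu_0)
=2\mu_0-1+\frac{1-\mu_0-\alpha\mu_0}{\beta}>0,
\]
because the numerator is positive, $\beta<1$ and $\alpha\le1$.

Hence there is a unique number $\mu_*=\mu_*(k,f_0)\in[\mu_-,\mu_c]$, depending
also on the choice of (C) or (S), such that $\Delta<0$ for $\mu_0<\mu_*$ and
$\Delta>0$ for $\mu_0>\mu_*$. It is the zero of $\Delta$ if there is one, and
$\mu_-$ otherwise.

\begin{theorem}\label{two}
{\rm(a)} Suppose that at $O$ we have $\liminf p_r/\rho\ge k$ and
$\liminf f\ge f_0$, and that $\liminf F/R>\mu_*$ along $\Sigma$. Then $O$ is
covered. Moreover there is a constant $C$ such that
\begin{equation}\label{confine}
R(u,v)\le C\,R_\Sigma(u)\quad\text{in $W$ near $O$.}
\end{equation}

{\rm(b)} Suppose that at $O$ we have $\limsup p_r/\rho\le k$ and
$\limsup f\le f_0$, that $\limsup F/R<\mu_*$ along $\Sigma$, and that
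{\rm(ii)} holds. Then $O$ is naked.
\end{theorem}

In both parts the mass function is prescribed on $\Sigma$ only. The proof
compares $\mu$ with the solution of
\begin{equation}\label{ode}
\frac{d\bar\mu}{dz}=A(\bar\mu)\,Y(\bar\mu),\qquad \bar\mu(0)=\mu_0 .
\end{equation}
If $\Delta>0$, then $\bar\mu$ increases to $1$ at a finite value $z_*$, because
$AY\to1$ as $\mu\to1$ by (\ref{YB}). If $\Delta<0$, then $\bar\mu$ exists for
all $z\ge0$ and stays below the first zero $\mu_1$ of $Y$. In that case
\begin{equation}\label{mu1}
\mu_1<\mu_c\le\frac2{3+k},
\end{equation}
since $\gamma(\mu)\ge\kappa\mu/(1-\mu)$.

Let $P(\mu)=\int_{\mu_0}^\mu d\mu/A$, which maps $[\mu_0,1)$ onto $[0,\infty)$.
The function $G=\gamma\circ P^{-1}-1$ is smooth and increasing. Put
$\bar\phi=P(\bar\mu)$. By (\ref{Y}) and (\ref{ode}) we have
$\bar\phi'=Y(\bar\mu)$ and $\bar\phi''=G(\bar\phi)\bar\phi'$. Thus $\bar\phi$ is
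a fixed point, independent of $\tau$, of the operator
\[
(K\phi)(\tau,z)=Z_0\int_0^z
\exp\Bigl(\int_0^yG\bigl(\phi(\tau-z+y,x)\bigr)dx\Bigr)dy .
\]
The value $(K\phi)(\tau,z)$ involves only the triangle
\[
D(\tau,z)=\{(\tau-z+y,x):\ 0\le x\le y\le z\},
\]
and this triangle contains the triangle of each of its points.

\begin{lemma}\label{comp}
Let $\bar\mu$ exist on $[0,z]$, and let $\phi\ge0$ be continuous on
$D(\tau,z)$. If $\phi\ge K\phi$ there, then $\phi\ge\bar\phi$. If
$\phi\le K\phi$ there, then $\phi\le\bar\phi$.
\end{lemma}

\begin{proof}
In the first case let $E(x)$ be the supremum of $(\bar\phi-\phi)_+$ over the
points of the triangle whose second coordinate is at most $x$. Both functions
are bounded and $G$ is increasing and locally Lipschitz. Hence
$G(\bar\phi)-G(\phi)\le L(\bar\phi-\phi)_+$ for some $L$. The inequality
$\bar\phi-\phi\le K\bar\phi-K\phi$ then gives $E(x)\le L'\int_0^xE$, and $E=0$
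by Gronwall's inequality. In the second case interchange $\phi$ and $\bar\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Choose $\mu_0\in(\mu_-,1)$ strictly between $\mu_*$ and the lower limit (in
part (a)) or the upper limit (in part (b)) of $F/R$ on $\Sigma$. In part (b)
this is possible because $\mu\ge\max(0,-f)$ on $\Sigma$.

The sign of $\Delta(\mu_0)$ survives small changes of $k$ and $f_0$. After such
a change, and after shrinking $\mathcal T$, we may assume
\begin{align*}
\text{(a)}\quad& w\ge k,\ f\ge f_0\text{ in }W, &&\mu>\mu_0\text{ on }\Sigma,
&&\Delta(\mu_0)>0;\\
\text{(b)}\quad& w\le k,\ f\le f_0\text{ in }W, &&\mu<\mu_0\text{ on }\Sigma,
&&\Delta(\mu_0)<0.
\end{align*}
(If $k=1$ in part (b), $k$ need not be changed.)

In the untrapped region we use the coordinates $(\tau,z)$ and the function $Z$
given by
\[
z=\log\frac{F}{\mu_0R_\Sigma},\qquad Z=\frac{h}{(1-\mu)F}.
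\]
Outgoing rays are the lines of constant $\tau$, and level curves of $F$ are the
lines of constant $z-\tau$. Equations (\ref{out}) and (\ref{level}) become
\begin{equation}\label{system}
\partial_z\log Z=\alpha(w,V)\frac{\mu}{1-\mu}-1,\qquad
(\partial_\tau+\partial_z)\mu=\beta(w,V)\,\mu^2(1-\mu)\,Z .
\end{equation}
By (\ref{speed}), $V$ is an increasing function of $f$ and of $\mu$ in this
region. Put $F_1=\mu_0R_1$.

\smallskip
(a) Consider the untrapped points with $F\le F_1$. Since $F_1<F_\Sigma(u_1)$,
their level curves run back to $\Sigma$, and so $\mu\ge\mu_0$. Then
$V\ge\bar V(\mu)$, and (\ref{system}) gives
\begin{equation}\label{super}
\partial_z\log Z\ge\gamma(\mu)-1,\qquad
(\partial_\tau+\partial_z)P(\mu)\ge Z .
\end{equation}

The curve $\Sigma$ lies in $z>0$. We fill the gap between $z=0$ and $\Sigma$ in
the $(\tau,z)$ plane by \emph{defining} there
\[
\mu=\mu_0e^z,\qquad Z=\frac{\chi_0}{\mu(1-\mu)} .
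\]
These functions also satisfy (\ref{super}). Indeed
$\partial_z\log Z=\mu/(1-\mu)-1\ge\gamma-1$ and
$(\partial_\tau+\partial_z)\mu=\mu\ge\beta\chi_0\mu=AZ$. Across $\Sigma$ the
function $\mu$ is continuous. The function $Z$ can only jump upwards as $z$
increases, since $\chi\ge\chi_0$ in (\ref{chi}). On $z=0$ we have $\mu=\mu_0$
and $Z=Z_0$.

The extended domain, restricted to $\mu_0R_\Sigma e^z\le F_1$, contains the
triangle $D$ of each of its points. This follows from the two facts stated
after (\ref{level}) and from the monotonicity of $F_\Sigma$. Integrating the
first inequality of (\ref{super}) and inserting the result in the second gives
$P(\mu)\ge KP(\mu)$. By Lemma \ref{comp}, $\mu\ge\bar\mu(z)$ for $z<z_*$. Since
$\mu<1$ and $\bar\mu\to1$, no point of this domain has $z=z_*$.

Now take $\tau$ so large that $\mu_0R_\Sigma e^{z_*}<F_1$. Then $z<z_*$ on the
whole untrapped part of the outgoing ray, and there
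$R\le F/\mu_0<e^{z_*}R_\Sigma$. On the rest of the ray $R$ does not increase.
This proves (\ref{confine}), which excludes (\ref{naked}).

\smallskip
(b) Here $F_\Sigma(u_1)<F_1$. After decreasing $v_1$ in case (C), the whole
past boundary is untrapped and has $z\le0$. At any untrapped point with $z\le0$
we have $\mu\le\mu_0$, because $R\ge R_\Sigma$.

Let $p\in W$ be a point whose causal past in $\mathcal T$ is untrapped. We
claim that $\mu(p)\le\mu_1$. We may suppose $z(p)>0$. Outgoing rays and level
curves traced backwards reach $z=0$ no later than they reach the past boundary.
So the triangle $D$ of $p$ lies in the causal past of $p$.

On an outgoing ray between $\Sigma$ and $z=0$, use $\alpha\le1$ and
$R\ge R_\Sigma$ in (\ref{out}). This gives
\[
\frac{h}{1-\mu}\le\frac{\chi R_\Sigma}{1-F_\Sigma/R_\Sigma}\cdot
\frac{R_\Sigma-F_\Sigma}{R_\Sigma-F}=\frac{\chi R_\Sigma^2}{R_\Sigma-F}.
\]
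Since $\chi\le\chi_0$, it follows that $Z\le Z_0$ on $z=0$.

Put $\mu^+=\max(\mu,\mu_0)$ and $\phi=P(\mu^+)$. The function $\phi$ is
Lipschitz on $D$ and vanishes on $z=0$. As $V\le\bar V(\mu^+)$, the system
(\ref{system}) gives
\[
\partial_z\log Z\le G(\phi),\qquad (\partial_\tau+\partial_z)\phi\le Z,
\]
the latter almost everywhere on each level curve. Hence $\phi\le K\phi$, and
Lemma \ref{comp} gives $\mu(p)\le\bar\mu(z(p))\le\mu_1$, as claimed.

Suppose that $\mu$ exceeded some $\mu_2\in(\mu_1,1)$ at a point of $W$.
Minimize $u+v$ over the points of its causal past with $\mu\ge\mu_2$. The
minimizing point has $\mu=\mu_2$ and an untrapped causal past, contrary to the
claim. Thus $\mu\le\mu_1$ in $W$. By (\ref{mu1}) and Theorem \ref{one}(b), $O$
is naked.
\end{proof}

For $f_0=0$ the threshold has a simple form. Here $\mu=\bar V^2$, and
(\ref{YB}) reads
\[
3(1+k)Y=\frac1{\bar V^3}+\frac{3(1+k)}{2\bar V^2(1-\bar V)}
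-\mu_0^{-3/2}+3(1+k)\bigl(Z_0-B(\mu_0)\bigr).
\]
Define
\begin{equation}\label{J}
J_k=\min_{0<x<1}\Bigl[\frac1{x^3}+\frac{3(1+k)}{2x^2(1-x)}\Bigr].
\end{equation}
Then $\mu_*\in(0,\mu_c)$ is given by
\begin{equation}\label{explicit}
\text{(S):}\quad \mu_*=J_k^{-2/3},\qquad\qquad
\text{(C):}\quad \mu_*^{-3/2}-\frac{3(1+k)}{2\mu_*(1+\sqrt{\mu_*})}=J_k .
\end{equation}
The minimum in (\ref{J}) is attained where $(1+3k)x^2+2(1-k)x=2$. For $k=0$
this is $x=\sqrt3-1$, and for $k=1$ it is $x=1/\sqrt2$. Hence
\[
J_0=\frac{26+15\sqrt3}{4},\qquad J_1=12+8\sqrt2 .
\]

\begin{corollary}
Assume {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item If $p_r/\rho\to k>-1$ and $f\to f_0>-1$ at $O$, and $F/R\to\mu_0$ along
$\Sigma$, then $O$ is naked for $\mu_0<\mu_*(k,f_0)$ and covered for
$\mu_0>\mu_*(k,f_0)$.
\item If $f$ is bounded above near $O$ and $F/R\to0$ along $\Sigma$, then $O$
is naked.
\item Let $\Sigma$ be the comoving slice, $p_r\ge0$, and $f\to0$ at $O$. Then
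$O$ is naked if $\limsup_\Sigma F/R<J_1^{-2/3}=0.1225\ldots$, and covered if
$\liminf_\Sigma F/R>J_0^{-2/3}=0.1809\ldots$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the second statement needs an argument. Take $k=1$ and an upper bound
$f_0>0$ for $f$. As $\mu_0\to0$ we have $\mu_0Z_0\le1+o(1)$, while
\[
\mu_0\int_{\mu_0}^{\mu_c}\frac{1-\gamma}{A}\,d\mu\ \to\
\frac1{\beta(1,\bar V(0))}>1 .
\]
So $\Delta<0$ for small $\mu_0$, and $\mu_*>0$.
\end{proof}

When the sign of the acceleration is known, the hypothesis on $f$ can also be
checked on the slice. By (\ref{acc}), $f$ is non-increasing along the flow if
$\sigma'\ge0$, and non-decreasing if $\sigma'\le0$. In case (S) every flow line
in $W$ comes from $\Sigma$. Thus in Theorem \ref{two}(b) it suffices to bound
$f$ on $\Sigma$ if $\sigma'\ge0$ in $W$. This is so for a perfect fluid whose
pressure decreases outwards. The same applies to Theorem \ref{two}(a) if
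$\sigma'\le0$.

\subsection{Examples showing that the constants are optimal}

Both families below have a regular centre before $O$ forms. Both obey the full
dominant energy condition near $O$, including $|p_T|\le\rho$.

\paragraph{The constant $2/(3+k)$.}
Let $0<\mu_0<2/(3+k)$. If $k<1$, choose $n\in(k,1)$ such that
$\theta=(3+n)\mu_0/2<1$. If $k=1$, take $n=1$. Then
$g=(1+n)\mu_0/(2(1-\mu_0))$ lies in $(0,1)$. Let $\ell(t)=e^{1/t}$ for $t<0$
and $\ell=0$ for $t\ge0$. Put $s^2=R^2+\ell^2$ and $y=R^2/s^2$, and consider
\begin{gather*}
ds^2=e^{2\Phi}dt^2-e^{2\Lambda}dR^2-R^2d\Omega^2,\\
e^{-2\Lambda}=1-\mu_0y,\qquad
e^{2\Phi}=\bigl((1-\mu_0)R^2+\ell^2\bigr)^g(1-\mu_0y)^{-n}.
\end{gather*}
This metric is smooth except at $R=0$, $t\ge0$, and it has $F/R=\mu_0y$.

Observers at fixed $R$ measure the density, radial pressure and outward flux
\[
\tilde\rho=\frac{\mu_0(3-2y)}{s^2},\qquad \tilde p=n\tilde\rho,\qquad
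j=-\frac2R\,e^{-\Phi-\Lambda}\Lambda_t\le0 .
\]
The central density $3\mu_0/\ell^2$ diverges as $t\to0$. The tangential
pressure is
$p_T=p_T^0-e^{-2\Phi}(\Lambda_{tt}+\Lambda_t^2-\Lambda_t\Phi_t)$, where
\[
\frac{p_T^0}{\tilde\rho}=\frac{n(1-y)(3-4y)}{3-2y}
+\frac{(1+n)\mu_0y\,(1+3n-2ny)}{4(1-\mu_0y)} .
\]
The first term has modulus at most $1-y$. The inequality
$(1+n)|1+3n-2ny|\le2(3+n-2y)$ holds at $y=0$ and $y=1$, and hence on $[0,1]$ by
convexity. It bounds the modulus of the second term by $\theta y$. Therefore
\begin{equation}\label{slack}
|p_T^0|\le\bigl(1-(1-\theta)y\bigr)\tilde\rho .
\end{equation}

Because $g<1$, the quantity
$\eta=\ell^{-2g}(\ell_t^2+\ell|\ell_{tt}|)$ tends to zero as $t\uparrow0$. Now
$e^\Phi$ is comparable to $s^g$, and $\tilde\rho$ to $s^{-2}$. Also
\[
y_t=-\frac{2y\ell\ell_t}{s^2},\qquad
y_{tt}=O\Bigl(\frac{y(\ell_t^2+\ell|\ell_{tt}|)}{s^2}\Bigr),\qquad
\Phi_t=O\Bigl(\frac{\ell|\ell_t|}{s^2}\Bigr).
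\]
Hence $j^2=O(\eta y)\tilde\rho^2$ and $p_T-p_T^0=O(\eta y)\tilde\rho$,
uniformly in $R$.

For $t$ near $0$ the matter is therefore of Type I, and it is infalling because
$j\le0$. In its rest frame $\rho-p_r=\tilde\rho-\tilde p$ and
$(\rho+p_r)^2=(\tilde\rho+\tilde p)^2-4j^2$. So $\rho$ and $p_r$ differ from
$\tilde\rho$ and $\tilde p$ by $O(\eta y)\tilde\rho$. With (\ref{slack}) this
gives $k\rho\le p_r\le\rho$ and $|p_T|\le\rho$.

The slice $t=0$ is orthogonal to the flow, and $F/R=\mu_0$ on it. On the past
cone $|dR/dt|\ge cR^g$, so $R\ge c'|t|^{1/(1-g)}\gg\ell$ and $F/R\to\mu_0$
there too. For $t\ge0$ the metric is static, and by (\ref{static}) an untrapped
ray $t\propto R^{1-g}$ leaves $O$. Thus $O$ is naked. The constant in
Theorem \ref{one}(a) cannot be lowered for any $k$, in case (C) or in case (S).

\paragraph{The constants (\ref{explicit}).}
For $b>0$ consider
\begin{equation}\label{PG}
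ds^2=dt^2-\Bigl(dR+\sqrt{F/R}\;dt\Bigr)^2-R^2d\Omega^2,\qquad
R^{3/2}=bF^{3/2}-\tfrac32(1+k)\,t\sqrt F ,
\end{equation}
where the second equation defines $F(t,R)>0$ for $R>0$. The flow
$\partial_t-V\partial_R$, with $V=\sqrt{F/R}$, is geodesic and has $f=0$. The
energy flux relative to it vanishes, since the first equation of (\ref{acc})
holds.

The level curves of $F$ obey $dR/dt=-(1+k)V$, so (\ref{ein}) gives
$\rho=F_R/R^2$ and $p_r=k\rho$. Equation (\ref{acc}) gives $p_T=kF_{RR}/(2R)$.
In terms of $\xi=-3(1+k)t/(2bF)>-1$ one finds
\[
\frac{RF_R}{F}=\frac{3(1+\xi)}{3+\xi}>0,\qquad
p_T=k\rho\,\frac{\xi^2}{(3+\xi)^2}.
\]
So the dominant energy condition holds. For $t<0$ the density near the centre
is $\rho_0(t)+O(R^3)$, with $\rho_0\propto t^{-2}$. Assumption (ii) holds
because the metric is smooth wherever $R>0$ and ingoing rays have
$dR/dt\le-1$.

On the slice $t=0$ we have $F/R=b^{-2/3}$. The line $R=(1-x)t$, with $0<x<1$,
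is an outgoing ray exactly when
\[
b=\frac1{x^3}+\frac{3(1+k)}{2x^2(1-x)} .
\]
Thus $O$ is naked for $b\ge J_k$. It is covered for $b<J_k$ by Theorem
\ref{two}(a), or by the remark after (\ref{ray}) if $b\le1$.

For $t<0$, $V$ is an increasing function of $X=R/|t|$, and ingoing rays obey
$dX/d\log|t|=1+V-X$. The past cone of $O$ is the first zero of the right side.
On it $F/R=x^2$, where $x$ is the smallest positive root of
\[
b=\frac1{x^3}-\frac{3(1+k)}{2x^2(1+x)} .
\]
This value crosses the threshold (C) of (\ref{explicit}) just as $b$ crosses
$J_k$. So for $f_0=0$ and every $k$, neither half of Theorem \ref{two} can be
improved, on either curve.

\paragraph{Dust.}
Finally we recover the example treated in \cite{singh}. For marginally bound
dust, on the slice $t=t_s(0)$,
\[
\Bigl(\frac RF\Bigr)^{3/2}=\frac{3\,(t_s(r)-t_s(0))}{2F(r)},\qquad
t_s(r)=\frac{2r^{3/2}}{3\sqrt{F(r)}} .
\]
Let the initial density be $\rho_0+\rho_pr^p/p!+\dots$ with $\rho_p<0$. Then
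$F/R\to0$ for $p<3$, and $F/R\to\infty$ for $p>3$. For $p=3$ we get
$F/R\to(-2/\zeta)^{2/3}$, where $\zeta=\sqrt3\rho_3/(4\rho_0^{5/2})$. By
(\ref{explicit}) the transition is at $\zeta=-2J_0\approx-25.9904$, the value
found in \cite{sj}.

\section{Discussion and Conclusions}

Our assumptions were that the matter is of Type I with $-\rho<p_r\le\rho$, and
that near the singularity it moves inwards without shell crossing. For
nakedness we also assumed that the solution does not break down earlier in the
untrapped region. The assumption of \cite{singh} on the limit of
$R'\zeta^r/R$, with $\zeta^r$ the radial component of the null tangent, was not
needed.

Under these assumptions the classification of \cite{singh} becomes a theorem
about the mass function on the past cone or on the comoving slice, and its
borderline case $F\sim R$ is resolved further. For non-negative radial pressure
the singularity is already covered when $F/R\ge2/3$. If also $f\ge0$, it is
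covered when the lower limit of $F/R$ on the slice exceeds $0.1809\ldots$. The
dividing value unity is approached only as $p_r\to-\rho$. When $p_r/\rho$ and
$f$ have limits $k$ and $f_0$, the dividing value is exactly $\mu_*(k,f_0)$,
whatever the tangential pressure.

We now compare with other work. The root equation of Dwivedi and Joshi
\cite{dj}, the supersolution criterion of Giamb\`o, Giannoni, Magli and
Piccione \cite{ggmp}, and the criteria based on the slope of the apparent
horizon \cite{hgm,cgma} apply to general matter. They are stated in terms of
the metric or the apparent horizon to the future of $\Sigma$, where we use only
one-sided bounds on $p_r/\rho$, $\dot R$ and $f$ (apart from Theorem
\ref{one}(b)). Fayos and Torres \cite{ft} classify singularities by the
derivatives of the mass function, assuming that it extends differentiably to
$R=0$ as a function of two variables.

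Explicit thresholds were known for particular solutions, such as dust \cite{sj}
and Vaidya spacetimes \cite{wheeler}. The closest result is that of
\cite{ggmp}, where the dust constant is shown to persist in a class of
anisotropic solutions given by quadratures. The idea of comparing a model with
its dust limit appears in a conjecture of Magli \cite{magli} for $p_r=0$. His
comparison is made on the initial slice, and we do not settle it. We are not
aware of an earlier form of the comparison principle behind Theorem \ref{two},
or of the visibility thresholds $2/(3+k)$ and $\mu_*$ for general matter.

Some of the tools are borrowed. The quantities $R_u/(1-\mu)$ and
$R_v/(1-\mu)$, and the blue-shift integral of $\mu/(1-\mu)$ which is the model
for (\ref{test}), come from Christodoulou's work on the scalar field
\cite{chr91,chr99}; see also \cite{daf}. The use of the mass as a coordinate
goes back to Ori \cite{ori}. The metrics (\ref{PG}) reduce to Tolman--Bondi
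dust for $k=0$, and belong to the class of geodesic anisotropic flows studied,
for example, in \cite{ivanov}.

Several questions remain. Theorem \ref{two} does not decide the case
$F/R\to\mu_*$. For $f_0\ne0$ its two halves meet at the same number, but we
have not constructed examples with a regular centre which attain it. The
examples with pressure are anisotropic, so better constants may hold for
perfect fluids. Finally, we have not determined which regular initial data lead
to a given mass function on $\Sigma$, so the results do not decide whether
naked singularities are generic.

\end{document}
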